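\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notn}{Notation}
\newtheorem*{exa}{Example}

\title{A short study of basketball walks and increasing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basketball walks move on the integers by steps $\pm1$ and $\pm2$. Bettinelli, Fusy, Mailler and Randazzo proved that those going from~$0$ to~$1$ through positive heights are as numerous as the increasing unary-binary trees whose breadth-first reading avoids~$213$. We give a short proof of this theorem by showing that both generating functions solve $X=z\,(1+X+X^2)\Cat(zX)$, where $\Cat$ is the Catalan series. For the walks, this equation comes from cutting at first visits. For the trees, it comes from reading the {\L}ukasiewicz code backwards.

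The same argument yields an explicit bijection and the known refinement by the number of unary nodes. We also recover the relation between basketball walks and binary trees.
\end{abstract}

\section{Introduction}\label{secintro}

Let us call \emph{excursion} a walk on the nonnegative integers that starts and ends at~$0$. Excursions with no step below~$-1$ are the {\L}ukasiewicz codes of plane trees. This coding does not apply to \emph{basketball walks}, whose steps belong to $\{-2,-1,+1,+2\}$. Their excursions were enumerated by Labelle and Yeh~\cite{LY89} and studied further by Ayyer and Zeilberger~\cite{AZ07}, to whom the name is due, and by Bousquet-M\'elou~\cite{BM08}. We are concerned here with the class~$\cG$ of basketball walks from~$0$ to~$1$ whose heights are all positive after time~$0$. Banderier et al.~\cite{BKK16} computed its generating function
$$G=z+z^2+3z^3+7z^4+22z^5+\cdots$$
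by the kernel method, and found that $1+G+G^2$ is the Catalan series, defined by $\Cat(z)=1+z\Cat(z)^2$.

The same numbers arise from labeled trees. A plane tree is \emph{unary-binary} if no vertex has more than two children. A labeling of its $n$ vertices by $1,\ldots,n$ is \emph{increasing} if the labels grow from parent to child. Listing the labels in breadth-first order (level by level, from left to right) gives the \emph{associated permutation}~$\sigma$, which \emph{avoids}~$213$ if there are no $i<j<k$ with $\sigma_j<\sigma_i<\sigma_k$. We write~$\cT$ for the class of increasing unary-binary trees whose associated permutation avoids~$213$. The following statement originates in computations of Riehl. It was recorded as \cite[Conjecture~5.2]{BKK16} and proved by Bettinelli, Fusy, Mailler and Randazzo~\cite[Theorem~2]{BFMR16}.

\begin{thm}\label{thmmain}
For every $n\ge0$, there are as many $n$-step walks in~$\cG$ as $n$-vertex trees in~$\cT$.
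\end{thm}

The proof in~\cite{BFMR16}, which is the only one we know of, cuts the permutation at the internal vertices of the tree and encodes the result as a Motzkin walk decorated with permutations. It then introduces an auxiliary class of decorated walks, and obtains a system of equations from two cut-and-paste decompositions of these walks. We need none of these constructions. We show that the generating functions of~$\cG$ and~$\cT$ both solve
\begin{equation}\label{eqmain}
X=z\,(1+X+X^2)\,\Cat(zX).
\end{equation}
The main idea is to cut the permutation at \emph{all} its right-to-left minima. This groups the steps of the {\L}ukasiewicz code into steps that are at most~$+1$. Read backwards, the grouped walk is thus the code of another plane tree, and~\eqref{eqmain} is the decomposition of that tree at its root.

Two ingredients are taken from~\cite{BFMR16} and proved again below: identity~\eqref{eqG}, and Lemma~\ref{lemleaf}, which is their Lemma~7 and extends an observation on heaps from~\cite{LPRS16}. Identity~\eqref{eqA} says that the series of basketball excursions is a square. This was noted by Hanna~\cite[A187430]{OEIS}, and the identity also follows from the results of~\cite{BFMR16}; here we read it directly on the walks.

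\bigskip
The proof keeps track of an extra parameter at little cost. An \emph{arch} is a nonempty basketball excursion that is positive between its two ends. If some consecutive steps of a walk form a translated arch that starts with~$+2$ and ends with~$-2$, these two steps are \emph{paired}. The other $\pm2$-steps are \emph{staggered}.

\begin{prop}[{\cite[Propositions~3 and~4]{BFMR16}}]\label{propstag}
There are as many $n$-step walks in~$\cG$ with $m$ staggered steps as $n$-vertex trees in~$\cT$ with $m$ unary nodes. For $n\ge1$, this number is $\frac1n\binom{2n}{k}\binom{n-k}{k+1}$ if $m=n-1-2k$ with $k\in\{0,1,\ldots\}$, and~$0$ otherwise.
\end{prop}

We also include the link with binary trees found in~\cite{BFMR16}. A step is \emph{even} or \emph{odd} according to the height it starts from. In a binary tree, a leaf is \emph{double} if its sibling is a leaf; otherwise it is a \emph{left} or a \emph{right} leaf, according to its side.

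\begin{prop}[{\cite[Proposition~6]{BFMR16}}]\label{propbin}
The arches that visit~$1$ are in bijection with the binary trees having at least two leaves, in such a way that the numbers of $\pm1$-steps, of odd $+2$-steps or even $-2$-steps, and of even $+2$-steps or odd $-2$-steps become the numbers of double, left, and right leaves, respectively.
\end{prop}

Section~\ref{secwalks} deals with walks and Section~\ref{sectrees} with increasing trees. The whole proof of Theorem~\ref{thmmain} is in Sections~\ref{seceq} and~\ref{secproof}.

\section{Basketball walks and the Catalan series}\label{secwalks}

\subsection{The equation for walks}\label{seceq}

\begin{notn}
We write walks as sequences of steps and concatenate them by juxtaposition. The \emph{reverse} of $\fa=(a_1,\ldots,a_n)$ is $\bar\fa=(-a_n,\ldots,-a_1)$. Let~$\cA$ be the class of basketball excursions, including the empty one, and let~$A$ be its generating function, with weight~$z$ per step. Below, $\fa$ and~$\fb$ range over~$\cA$, while~$\fg$ and~$\fg'$ range over~$\cG$. Thus~$\bar\fg$ is an arbitrary basketball walk that ends one unit below its starting height and stays above this final height until its last step.
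\end{notn}

\begin{lem}\label{lemwalk}
We have
\begin{align}
G&=zA\,(1+G),\label{eqG}\\
A&=(1+zAG)^2.\label{eqA}
\end{align}
\end{lem}

\begin{proof}
Cut a walk of~$\cG$ at its first visit to~$1$. According to its first step, it is uniquely of the form $(+1)\,\fa$ or $(+2)\,\bar\fg\,\fa$. This is~\eqref{eqG}.

In the same way, an arch has exactly one of the following four forms, with uniquely determined pieces:
\begin{enumerate}[label=(\textit{\roman*})]
\item $(+1)\,\bar\fg$, if it starts with~$+1$;\label{c1}
\item $(+2)\,\fa\,(-2)$, if it does not visit~$1$;\label{c2}
\item $(+2)\,\bar\fg\,\fa\,(-1)$, if it starts with~$+2$ and ends with~$-1$;\label{c3}
\item $(+2)\,\bar\fg\,\fa\,\fg'\,(-2)$, if it starts with~$+2$, ends with~$-2$ and visits~$1$.\label{c4}
\end{enumerate}
In the last two cases, $\fa$ runs from the first to the last visit to~$1$. By~\eqref{eqG}, the forms~\ref{c2} and~\ref{c3} together are counted by $z^2A(1+G)=zG$, so arches are counted by $2zG+z^2AG^2$. A nonempty excursion is an arch followed by an excursion. Hence
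$$A=1+(2zG+z^2AG^2)\,A=(1+zAG)^2.\qedhere$$
\end{proof}

\begin{prop}\label{propG}
The series~$G$ solves~\eqref{eqmain}.
\end{prop}

\begin{proof}
Set $K=1+zAG$. By~\eqref{eqA}, we have $A=K^2$. Thus $K=1+zG\,K^2$, which means that $K=\Cat(zG)$. By~\eqref{eqG},
\begin{equation}\label{eqK}
(1+G)\,K=1+G+G\cdot zA(1+G)=1+G+G^2,
\end{equation}
and therefore $G=z\,(1+G)\,K^2=z\,(1+G+G^2)\Cat(zG)$.
\end{proof}

\subsection{Binary trees}\label{secbin}

Multiplying the last equation by $1+G$ and using~\eqref{eqK} gives $G+G^2=z\,(1+G+G^2)^2$, which is the identity $1+G+G^2=\Cat(z)$ of~\cite{BKK16}. For Proposition~\ref{propbin}, we follow the computation of \cite[Section~2.1]{BFMR16}. Our only change is to put the parities into the weights, which removes the need to track them through a case analysis.

\begin{proof}[Proof of Proposition~\ref{propbin}]
In this proof, the three kinds of steps have weights $t$, $x$ and~$y$, in the order of the statement, and a bar over a series exchanges~$x$ and~$y$. Reversing a walk performs this exchange, and so does translating it by an odd height. In particular $\bar A=A$, so~$A$ counts excursions above any level.

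The decomposition behind~\eqref{eqG} now gives $G=BA$, where $B=t+yG$ counts the part up to the first visit to~$1$. Cutting at the first and last visits to~$1$, we see that the arches visiting~$1$ are counted by $C=BA\bar B=B\bar G=G\bar B$. The other arches are counted by $xyA$, so $A=1+xyA^2+CA$. We multiply by $B\bar B=t^2+xt\bar G+yG\bar B$ and obtain
$$C=B\bar B+xyG\bar G+C^2=t^2+xB\bar G+yG\bar B+C^2=t^2+(x+y)\,C+C^2.$$
This equation has a single solution without constant term. It is also the root decomposition of the binary trees of the statement, with weights $t$, $x$, $y$ on double, left and right leaves. Each equality above comes from a weight-preserving bijection, so matching the two decompositions recursively gives the required bijection.
\end{proof}

\section{From increasing trees to the same equation}\label{sectrees}

\subsection{Proof of Theorem~\ref{thmmain}}\label{secproof}

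We use two classical encodings. The \emph{code} of a plane tree lists the numbers of children of its vertices in breadth-first order. It determines the tree, and the codes are exactly the sequences $(c_1,\ldots,c_{n-1},0)$ of nonnegative integers such that $(c_1-1,\ldots,c_{n-1}-1)$ is an excursion. Indeed, the height of this walk is one less than the number of vertices waiting in the queue of the search; see for instance \cite[Chapter~4]{Cur24}.

Next, a permutation $\alpha\,1\,\beta$ avoids~$213$ if and only if~$\alpha$ and~$\beta$ do and every entry of~$\alpha$ exceeds every entry of~$\beta$. So these permutations are counted by $\Cat$. Repeating the decomposition in~$\beta$, we write a nonempty $213$-avoiding permutation uniquely as
$$\sigma=\pi_0\;1\;\pi_1\;2\;\cdots\;\pi_{p-1}\;p\,,$$
where the entries of each \emph{block}~$\pi_i$ exceed all the entries to the right of that block. We identify a block with the permutation that has the same relative order. The blocks then form an arbitrary nonempty sequence of possibly empty $213$-avoiding permutations, and they determine~$\sigma$.

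\begin{lem}\label{lemleaf}
Label a plane tree by~$\sigma$ in breadth-first order. The labeling is increasing if and only if every entry of every block labels a leaf.
\end{lem}

\begin{proof}
Each of $1,\ldots,p$ is smaller than all later entries, and children are read after their parent, so the condition is sufficient. Conversely, suppose that the labeling is increasing and that a vertex~$v$ with label in~$\pi_{i-1}$ has a child. Let~$w$ be the vertex labeled~$i$. From~$w$ on, all labels are smaller than that of~$v$, so this child is read before~$w$. In breadth-first order, this forces the parent of~$w$ to be read no earlier than~$v$. Its label thus lies in~$\pi_{i-1}$ and exceeds~$i$, a contradiction.
\end{proof}

A \emph{marked tree} is a plane tree in which each vertex carries a pair $(d,\pi)$, with $d\in\{0,1,2\}$ and~$\pi$ a possibly empty $213$-avoiding permutation, and has exactly $2-d+|\pi|$ children. Its \emph{size} is the sum of $1+|\pi|$ over its vertices.

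\begin{lem}\label{lemrev}
The $n$-vertex trees of~$\cT$ are in bijection with the marked trees of size~$n$.
\end{lem}

\begin{proof}
For a tree of~$\cT$, the block~$\pi_0$ is empty, since the root has label~$1$. Let~$d_i$ be the number of children of the vertex labeled~$i$. By Lemma~\ref{lemleaf}, the trees of~$\cT$ correspond bijectively to the sequences $(d_1,\pi_1),\ldots,(d_{p-1},\pi_{p-1})$, with $p\ge1$, for which
$$\big(d_1,\underbrace{0,\ldots,0}_{|\pi_1|},\ \ldots,\ d_{p-1},\underbrace{0,\ldots,0}_{|\pi_{p-1}|},\ 0\big)$$
is a code. In the corresponding walk, merge the step $d_i-1$ and the next $|\pi_i|$ steps, all equal to~$-1$, into one step $s_i=d_i-1-|\pi_i|$. The heights that disappear lie above the end of the merged step. So the condition is that $(s_1,\ldots,s_{p-1})$ be an excursion or, equivalently, that its reverse $(-s_{p-1},\ldots,-s_1)$ be one.

Now $-s_i=k_i-1$, where $k_i=2-d_i+|\pi_i|\ge0$. The condition therefore says that $(k_{p-1},\ldots,k_1,0)$ is the code of a plane tree. Mark its vertices, in breadth-first order, with
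$$(d_{p-1},\pi_{p-1}),\ \ldots,\ (d_1,\pi_1),\ (2,\emptyset).$$
We get a marked tree of size $p+\sum_i|\pi_i|=n$. As a leaf can only carry the mark $(2,\emptyset)$, every marked tree is obtained exactly once.
\end{proof}

\begin{exa}
The tree with code $(2,2,0,0,1,0)$ and permutation $126534$ gives the pairs $(2,\emptyset)$, $(2,21)$, $(1,\emptyset)$ and the merged walk $(+1,-1,0)$. The reversed walk $(0,+1,-1)$ gives the code $(1,2,0,0)$. The root of the marked tree carries $(1,\emptyset)$; its only child carries $(2,21)$ and is the parent of two leaves.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let~$T$ count the trees of~$\cT$ by vertices. By Lemma~\ref{lemrev}, it also counts marked trees by size. Decomposing them at the root gives
$$T=\sum_{d,\,\pi}z^{1+|\pi|}\,T^{\,2-d+|\pi|}=z\,(1+T+T^2)\Cat(zT).$$
Equation~\eqref{eqmain} expresses each coefficient of~$X$ in terms of the previous ones, so it has only one power series solution. By Proposition~\ref{propG}, we conclude that $T=G$.
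\end{proof}

\subsection{Keeping track of unary nodes}\label{secstag}

\begin{proof}[Proof of Proposition~\ref{propstag}]
Give an extra weight~$u$ to unary nodes and to staggered steps. In Lemma~\ref{lemrev}, unary nodes become marks with $d=1$, so that $T=z\,(1+uT+T^2)\Cat(zT)$.

The weight of a walk is invariant under reversal and translation. In the proof of Lemma~\ref{lemwalk}, every cutting point either has height at most~$1$, or is one step away from an end of the walk lying at height~$0$. A translated arch that has a cutting point in its interior must therefore have both ends at height~$0$, and it can only be the whole arch in one of the cases~\ref{c1}--\ref{c4}. Consequently, each piece keeps its own staggered steps, the first step is staggered in $(+2)\,\bar\fg\,\fa$ and in~\ref{c3}, and the two outer steps are paired in~\ref{c2} and~\ref{c4}.

Thus~\eqref{eqG} becomes $G=zA(1+uG)$. The forms~\ref{c2} and~\ref{c3} still contribute $z^2A(1+uG)=zG$, so~\eqref{eqA} is unchanged. Equation~\eqref{eqK} becomes $(1+uG)K=1+uG+G^2$, and we obtain $G=z\,(1+uG+G^2)\Cat(zG)$. Hence $G=T$.

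The last two equations also give $G=z\,\phi(G)$ with $\phi(y)=(1+uy+y^2)^2/(1+uy)$. By Lagrange inversion \cite[Theorem~5.4.2]{Sta99},
\begin{align*}
[z^n]\,G=\frac1n\,[y^{n-1}]\,\phi(y)^n
&=\frac1n\sum_{0\le 2k<n}\binom{2n}{k}\,[y^{n-1-2k}]\,(1+uy)^{n-k}\\
&=\frac1n\sum_{0\le 2k<n}\binom{2n}{k}\binom{n-k}{k+1}\,u^{n-1-2k}.\qedhere
\end{align*}
\end{proof}

\subsection{The proof as an explicit bijection}\label{secbij}

Lemma~\ref{lemrev} is already bijective, so it remains to turn a walk of~$\cG$ into a marked tree. We do this by transcribing Section~\ref{seceq}. Let~$\eps$ be a symbol of size~$0$, and set $\fa*\eps=(+1)\,\fa$ and $\fa*\fg=(+2)\,\bar\fg\,\fa$. Every walk of~$\cG$ is uniquely of the form $\fa*\fh$ with $\fh\in\cG\cup\{\eps\}$. The series~$K$ counts the class $\cK=\{\eps\}\cup(\cA\times\cG)$, in which $(\fa,\fg)$ has size $1+|\fa|+|\fg|$.

Identity~\eqref{eqA} is realized by the size-preserving bijection $S\colon\cA\to\cK^2$ that sends the empty walk to $(\eps,\eps)$ and acts otherwise according to the first arch:
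\begin{align*}
(+1)\,\bar\fg\,\fb&\mapsto\big((\fb,\fg),\,\eps\big),&
(+2)\,\fa\,(-2)\,\fb&\mapsto\big(\eps,\,(\fb,\fa*\eps)\big),\\
(+2)\,\bar\fg\,\fa\,(-1)\,\fb&\mapsto\big(\eps,\,(\fb,\fa*\fg)\big),&
(+2)\,\bar\fg\,\fa\,\fg'\,(-2)\,\fb&\mapsto\big((\fa,\fg),\,(\fb,\fg')\big).
\end{align*}

The identity $K=\Cat(zG)$ is realized by a bijection~$U$ from~$\cK$ onto the pairs $(\pi,L)$, where~$\pi$ avoids~$213$ and~$L$ is a list of~$|\pi|$ walks of~$\cG$. We let~$U(\eps)$ be the empty permutation with the empty list. If $S(\fa)=(\kappa_1,\kappa_2)$, $U(\kappa_1)=(\alpha,L_1)$ and $U(\kappa_2)=(\beta,L_2)$, then $U(\fa,\fg)$ consists of the $213$-avoiding permutation of shape $\alpha\,1\,\beta$ and of the list $(L_1,\fg,L_2)$.

Finally, take a walk $\fa*\fh$ of~$\cG$, and let $S(\fa)=(\kappa_1,\kappa_2)$ and $U(\kappa_1)=(\pi,L)$. Following~\eqref{eqK}, we encode $(\kappa_2,\fh)$ bijectively by an integer~$d$ and a list~$L'$ of $2-d$ walks of~$\cG$:
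\begin{itemize}
\item if $\kappa_2=\fh=\eps$, then $d=2$ and~$L'$ is empty;
\item if $\kappa_2=\eps$ and $\fh\ne\eps$, then $d=1$ and $L'=(\fh)$;
\item if $\kappa_2=(\fb,\fg)$, then $d=0$ and $L'=(\fg,\,\fb*\fh)$.
\end{itemize}
The marked tree of $\fa*\fh$ has the mark $(d,\pi)$ at its root, and its subtrees are the marked trees of the walks of $(L,L')$. These walks have $1+|\pi|$ fewer steps in total than $\fa*\fh$, and every operation above is invertible, so this defines a size-preserving bijection by induction. The total number of staggered steps drops by one when $d=1$ and is unchanged otherwise. Composing with the bijection of Lemma~\ref{lemrev} therefore sends the number of staggered steps to the number of unary nodes.

\begin{thebibliography}{BFMR16}

\bibitem[AZ07]{AZ07}
A.~Ayyer and D.~Zeilberger.
\newblock The number of [old-time] basketball games with final score $n$:$n$ where the home team was never losing but also never ahead by more than $w$ points.
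\newblock {\em Electron. J. Combin.}, 14(1):R19, 2007.

\bibitem[BFMR16]{BFMR16}
J.~Bettinelli, \'E.~Fusy, C.~Mailler, and L.~Randazzo.
\newblock A bijective study of basketball walks.
\newblock {\em S\'em. Lothar. Combin.}, 77:Art.~B77a, 2016.
\newblock Statements are numbered as in arXiv:1611.01478.

\bibitem[BKK+16]{BKK16}
C.~Banderier, C.~Krattenthaler, A.~Krinik, D.~Kruchinin, V.~Kruchinin, D.~Nguyen, and M.~Wallner.
\newblock Explicit formulas for enumeration of lattice paths: basketball and the kernel method.
\newblock arXiv:1609.06473, 2016.

\bibitem[BM08]{BM08}
M.~Bousquet-M\'elou.
\newblock Discrete excursions.
\newblock {\em S\'em. Lothar. Combin.}, 57:Art.~B57d, 2008.

\bibitem[Cur24]{Cur24}
N.~Curien.
\newblock A random walk among random graphs.
\newblock Lecture notes, arXiv:2412.19752.

\bibitem[LPRS16]{LPRS16}
D.~Levin, L.~K. Pudwell, M.~Riehl, and A.~Sandberg.
\newblock Pattern avoidance in $k$-ary heaps.
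\newblock {\em Australas. J. Combin.}, 64:120--139, 2016.

\bibitem[LY89]{LY89}
J.~Labelle and Y.-N. Yeh.
\newblock Dyck paths of knight moves.
\newblock {\em Discrete Appl. Math.}, 24:213--221, 1989.

\bibitem[OEIS]{OEIS}
The On-Line Encyclopedia of Integer Sequences.
\newblock Entry A187430, comment by P.~D. Hanna, 2015. \url{https://oeis.org/A187430}.

\bibitem[Sta99]{Sta99}
R.~P. Stanley.
\newblock {\em Enumerative Combinatorics}, volume~2.
\newblock Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
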